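\documentclass[11pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{hyp}{Assumption}[section]
\newtheorem{defi}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\dx}{\Delta x}
\newcommand{\na}{\nabla}
\newcommand{\pa}{\partial}
\newcommand{\om}{\omega}
\newcommand{\wei}{\langle v\rangle}
\newcommand{\ee}{\mathbf e}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\Ra}{\mathsf R}

\title[Numerical analysis of the inhomogeneous Landau equation]{Numerical analysis of the inhomogeneous Landau equation: approximation, convergence for large data and error estimate}
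\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct an implicit finite volume scheme for the space dependent Landau equation with Coulomb potential, in three dimensions of space and velocity, alone or coupled with Poisson's or Maxwell's equations. For any time step the scheme is positive, conserves mass and satisfies the $H$-theorem. For every initial datum with finite mass, energy and entropy, we prove that it converges strongly in $L^1$, along subsequences and globally in time, to a renormalized solution with defect measure. No smallness, regularity or CFL condition is needed. Without magnetic field we also prove an $L^1$ error bound of order $h\log^2h$ as long as a classical solution exists. The convergence is uniform on $[0,\infty)$ if that solution relaxes to equilibrium.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

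A collisional plasma is described by the density $f(t,x,v)\ge0$ of its particles in phase space. On $\T^3\times\R^3$, with $\T^3=\R^3/\mathbb Z^3$, it solves
\begin{equation}\label{eq}
\pa_tf+v\cdot\na_xf+(E+v\times B)\cdot\na_vf=Q(f,f),
\end{equation}
where $Q$ is the Landau operator with Coulomb potential:
\[
Q(g,f)=\na_v\cdot\big(A[g]\na_vf-b[g]f\big)=A[g]:\na_v^2f+8\pi gf,
\]
\[
A[g]=a*g,\qquad b[g]=(\operatorname{div}a)*g,\qquad a(z)=\frac1{|z|}\Big(I-\frac{z\otimes z}{|z|^2}\Big).
\]
Set $\rho=\int f\dd v$, $j=\int vf\dd v$ and $E=-\na\phi+E^\perp$. We treat three models together.
\begin{itemize}
\item[(L)] The Landau equation: $\phi=0$ and $E^\perp=B=0$.
\item[(P)] The Vlasov--Poisson--Landau system: $-\Delta\phi=\rho-\int\rho\dd x$ and $E^\perp=B=0$.
\item[(M)] The Vlasov--Maxwell--Landau system: $\phi$ is as in (P), the fields $E^\perp,B$ are divergence free, and
\[
\pa_tE^\perp=\na\times B-\mathbb Pj,\qquad\pa_tB=-\na\times E^\perp,
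\]
where $\mathbb P$ is the orthogonal projection on divergence free fields.
\end{itemize}

Filbet, Gui and He \cite{FGH} proved an error estimate for a Fourier spectral method when $f$ is smooth and independent of $x$. Their analysis relies on the global regularity of the homogeneous equation \cite{GS}. Plasma simulations solve \eqref{eq}, for which global regularity is open. Our objective is a convergence theorem for \eqref{eq} that assumes only the physical bounds on the data, together with a rate whenever the solution is smooth.

\subsection{Brief review on the Landau equation}
The energy, the entropy and the entropy dissipation are
\[
\cE=\frac12\iint|v|^2f+\frac12\int(|E|^2+|B|^2),\qquad\cH(f)=\iint f\log f,
\]
\begin{equation}\label{D}
\cD(f)=\sup_\Psi\iint\Big\{-4\sqrt{ff_*}\,(\na_v-\na_{v_*})\cdot(a\Psi)-2a\Psi\cdot\Psi\Big\}\dd v\dd v_*.
\end{equation}
Here $a=a(v-v_*)$, $f_*=f(v_*)$ and $\Psi\in C_c^\infty(\{v\ne v_*\};\R^3)$. For smooth positive $f$, \eqref{D} equals $-\int Q(f,f)\log f\dd v$.

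Classical solutions are known to exist for short times \cite{HST} or near equilibrium \cite{Guo}. Blow-up occurs for very hard potentials \cite{BCG}, and the Coulomb case is undecided \cite{GHS}. For large data and large times one has the renormalized solutions with defect measure of Villani \cite{Vi}, built on the compactness theorem of Lions \cite{Li1}. Alexandre and Villani \cite{AV1,AV2} extended this theory to the Boltzmann equation without cutoff and to the grazing limit. Ars\'enio and Saint-Raymond \cite{ASR} coupled it with Maxwell's equations.

On the numerical side, the standard methods include entropy schemes \cite{DLD}, spectral methods \cite{PRT,FP} and particle methods \cite{BCH,FPKA}. Recent convergence results include \cite{FGH} and, for particle approximations, \cite{FW,KLS}. For large space dependent data, convergence of discrete velocity and splitting methods has been proved for the Boltzmann equation with cutoff \cite{Mi,DM}. A finite volume scheme for the one-dimensional Vlasov--Poisson system is treated in \cite{Fi}. We know of no convergence theorem for a discretization of (L), (P) or (M) with general data of finite entropy.

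\subsection{Notations and function spaces}
We write $\wei=(1+|v|^2)^{1/2}$ and $s_\pm=\max(\pm s,0)$. The ball of radius $R$ about $0$ is $B_R$, and $\sigma$ is the uniform probability on $\mathbb S^2$. The norm of $L^q$ is $\|\cdot\|_q$.

\begin{hyp}\label{A}
The datum $f_0\ge0$ has mass $1$ and $\iint f_0(|v|^2+|\log f_0|)<\infty$. The initial fields belong to $L^2(\T^3)$ and satisfy the constraints of the model.
\end{hyp}

Let $\mathcal C$ be the set of $\beta\in C^1([0,\infty))$ with $\beta(0)=0$ such that $\beta'$ is Lipschitz, nonincreasing and compactly supported. For $\beta\in\mathcal C$ put
\[
\gamma(s)=\int_0^s\sqrt{-\beta''},\qquad\tilde\beta(s)=s\beta'(s)-\beta(s).
\]

\begin{defi}\label{def}
A renormalized solution with defect measure is a triple $(f,E,B)$ with the following properties. The function $f\ge0$ is weakly continuous from $[0,\infty)$ to $L^1$, with $f(0)=f_0$, and $\cE$ and $\iint f|\log f|$ are bounded. The Cauchy problem for the fields and the equation $\pa_t\rho+\operatorname{div}j=0$ hold in distributions. For each $\beta\in\mathcal C$, $\gamma(f)(t,x,\cdot)\in H^1_{loc}$ for a.e.\ $(t,x)$, and
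\begin{multline}\label{ren}
-\iiint\beta(f)\big(\pa_t+v\cdot\na_x+(E+v\times B)\cdot\na_v\big)\varphi-\iint\beta(f_0)\varphi(0)\\
\ge\iiint\beta(f)\big(A[f]:\na_v^2\varphi+2b[f]\cdot\na_v\varphi\big)+\iiint\varphi\big(8\pi f\tilde\beta(f)+A[f]\na_v\gamma(f)\cdot\na_v\gamma(f)\big)
\end{multline}
for all $0\le\varphi\in C_c^\infty([0,\infty)\times\T^3\times\R^3)$.
\end{defi}

\begin{rmk}
Smooth solutions give equality in \eqref{ren}. The inequality extends to the usual class of concave $\beta\in C^2$ with $\beta(0)=0$ and $0\le\beta'\le C/(1+s)$: apply it with the derivative $(\beta'-\beta'(k))_+$ and let $k\to\infty$. The last term is monotone in $k$. The others are dominated, because H\"older's and Jensen's inequalities give $\int_{B_R}(|A[f]|+|b[f]|)\log(1+f)\dd v\le C_R\,\rho\log(e+\rho)$.
\end{rmk}

\subsection{Main results}
The scheme has a time step $\tau$, a space step $\dx$, a velocity step $h$ and a collision length $\delta$, all in $(0,1/4]$. It also has a velocity box $\Omega_L=[-L,L]^3$ with $L\ge4$, and a bound $\Lambda\ge4$ for Lagrange multipliers. We always assume that $1/\dx$ and $L/h$ are integers and that $\Lambda hL\le1$. We set
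\[
\eta=\Lambda\dx\,|\log\dx|.
\]
Let $P$ be the averaging operator on the cells of the uniform grid of $\T^3\times\Omega_L$, extended by $0$ for $v\notin\Omega_L$, and let $V$ be its range. The centre of the cell containing $v$ is $\bar v$.

\subsubsection*{Collisions with a fixed momentum transfer}
Fix $\chi_1\in C_c^\infty(B_{3/4};[0,1])$ equal to $1$ on $B_{1/2}$, and let $\chi=\chi_1(\cdot/L)$. With $v'=v+\delta\om$, $v_*'=v_*-\delta\om$ and $\boldsymbol\delta$ the Dirac mass, define
\[
\mathrm d\mu=\frac8{\delta^2}\,\chi\big(v+\tfrac\delta2\om\big)\chi\big(v_*-\tfrac\delta2\om\big)\,\boldsymbol\delta\big((v_*-v)\cdot\om-\delta\big)\dd v\dd v_*\dd\sigma(\om),
\]
\[
\int Q_\delta(g,f)\psi\dd v=\int g_*f\,\big(\psi(v')-\psi(v)\big)\dd\mu,\qquad
\cD_\delta(g)=\int\Big(\sqrt{g(v')g(v_*')}-\sqrt{gg_*}\Big)^2\dd\mu.
\]
Only velocities in $\Omega_L$ are involved. Let $\xi(v)=(v,|v|^2/2)$. For $f\in V$ and a cellwise constant $\lambda(x)\in\R^4$ with $|\lambda|\le\Lambda$, we use the reconstruction
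\begin{equation}\label{tilt}
f^\lambda=f\exp\big(-\lambda\cdot(\xi(v)-\xi(\bar v))\big),\qquad\text{so that}\qquad|\log(f^\lambda/f)|\le C\Lambda h\wei\le C.
\end{equation}

\subsubsection*{Transport}
Given fields $\phi,E^\perp,B$ and a number $\lambda_0\in[0,\Lambda]$, put for $l=1,2,3$
\[
\alpha_l^\pm=e^{\mp\lambda_0h\bar v_l/2},\qquad\theta_l^\pm=\exp\big(-\lambda_0(P\phi(x\pm\dx\,\ee_l)-P\phi(x))_+\big),
\]
\[
\tilde v_l=\frac{\alpha_l^--\alpha_l^+}{\lambda_0h},\qquad\tilde E_l=\frac{\theta_l^+-\theta_l^-}{\lambda_0\dx},\qquad Z=\tilde E+PE^\perp+\tilde v\times PB.
\]
These are extended by continuity to $\lambda_0=0$. The upwind operator is
\[
\cT f=\sum_m\big[(r_mf)(\cdot-m)-r_mf\big].
\]
The sum is over the moves $m=(\pm\dx\,\ee_l,0)$, with rates $r_m=(\tilde v_l)_\pm\theta_l^\pm/\dx$, and the moves $m=(0,\pm h\ee_l)$, with rates $r_m=(Z_l)_\pm\alpha_l^\pm/h$. Shifts in $v$ are periodic in $\Omega_L$.

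\subsubsection*{The scheme}
Let $M$ be the standard Gaussian density. Let $\Pi$ be the $L^2$ projection on divergence free trigonometric polynomials of degree at most $1/\dx$. We start from $f^0=P((1-h)f_0+hM)$, $E^{\perp,0}=\Pi E_0^\perp$ and $B^0=\Pi B_0$. At step $n$ we look for $0\le f^n\in V$, the fields, and multipliers $\lambda,\lambda_0$ such that
\begin{equation}\label{sch}
\frac{f^n-f^{n-1}}\tau=\cT f^n+PQ_\delta(g^n,g^n),\qquad g^n=(f^n)^\lambda.
\end{equation}
The fields $\phi,E^\perp,B$ in $\cT$ are the means of their values at steps $n-1$ and $n$. In (P) and (M), $-\Delta\phi^n=\rho^n-\int\rho^n$. In (M), with $\tilde\jmath=\int\tilde vf^n\dd v$,
\begin{equation}\label{max}
\frac{E^{\perp,n}-E^{\perp,n-1}}\tau=\na\times B-\Pi\tilde\jmath,\qquad\frac{B^n-B^{n-1}}\tau=-\na\times E^\perp.
\end{equation}
The conservation defects of the collisions and of the transport are
\[
e(x)=\int Q_\delta(g^n,g^n)\,\xi(\bar v)\dd v\in\R^4,\qquad e_0=\iint\Big(\frac{|\bar v|^2}2+P\phi\Big)\cT f^n-\int E^\perp\cdot\tilde\jmath,
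\]
and the multipliers are required to satisfy
\begin{equation}\label{mult}
|\lambda|\le\Lambda,\quad\lambda\cdot e=\Lambda|e|,\qquad0\le\lambda_0\le\Lambda,\quad\lambda_0e_0=\Lambda(e_0)_+.
\end{equation}
Thus $e(x)=0$ when $|\lambda(x)|<\Lambda$, and $e_0=0$ when $0<\lambda_0<\Lambda$. We write $f_h(t)=f^n$ for $(n-1)\tau<t\le n\tau$, $n\ge0$, and likewise for the other quantities.

\begin{thm}\label{T1}
Under Assumption \ref{A}, the scheme \eqref{sch}--\eqref{mult} has a solution for all $n$. Every solution is positive on $\T^3\times\Omega_L$ and conserves mass. With $d^n=(e_0)_++\int|e|\dd x$, it satisfies
\begin{gather}
\cH(f^n)+\tau\int\cD_\delta(g^n)\dd x+\Lambda\tau d^n\le\cH(f^{n-1}),\label{H}\\
\cE^n-\cE^{n-1}=\tau\Big(e_0+\int e_4\dd x\Big).\label{E}
\end{gather}
In (L), $e_0=0$ and the momentum changes by $\tau\int(e_1,e_2,e_3)\dd x$. For a constant $C$ depending only on the data,
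\begin{equation}\label{bd}
\sup_n\Big(\cE^n+\iint f^n|\log f^n|\Big)+\sum_{n\ge1}\tau\Big(\int\cD_\delta(g^n)\dd x+\Lambda d^n\Big)\le C.
\end{equation}
\end{thm}

So the energy is conserved exactly while the multipliers stay inside their ranges. In all cases, its total increase over $[0,\infty)$ is at most $C/\Lambda$. Our main result is the following.

\begin{thm}\label{T2}
Under Assumption \ref{A}, consider (L), (P) or (M), and any sequence of solutions of the scheme whose parameters satisfy
\begin{equation}\label{par}
\tau,\quad\delta,\quad\frac1L,\quad\frac1\Lambda,\quad\frac{\Lambda h}\delta,\quad\eta\ \longrightarrow\ 0.
\end{equation}
Along a subsequence and for every $T>0$, $f_h\to f$ strongly in $L^1((0,T)\times\T^3\times\R^3)$, and the fields converge weakly in $L^2((0,T)\times\T^3)$. The limit is a renormalized solution with defect measure. For all $t\ge0$ it satisfies
\[
\cE(t)\le\cE(0),\qquad\cH(f(t))+\int_0^t\!\!\int\cD(f)\dd x\dd s\le\cH(f_0).
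\]
In (L) it conserves momentum.
\end{thm}

When a classical solution exists, the whole sequence converges with a rate.

\begin{thm}\label{T3}
Let $F\ge0$ be a solution of (L) or (P) on $[0,T]$ with datum $f_0$ of mass $1$. Suppose that, for some $p>5$ and $K>0$,
\begin{equation}\label{reg}
|\pa^\alpha_{t,x,v}F|\le K\wei^{-p}\qquad\text{for }|\alpha|\le4.
\end{equation}
If $\Lambda h\le\delta^2$, then every solution of the scheme satisfies
\[
\max_{n\tau\le T}\|f^n-F(n\tau)\|_1\le C\big(\tau+\eta+\delta^2+\delta^{-2}L^{3-p}\big),
\]
where $C$ depends only on $T$, $p$ and $K$.
\end{thm}

For small $h$, the choice
\begin{equation}\label{choice}
\tau=\dx=h,\qquad\Lambda=|\log h|,\qquad\delta^2=\Lambda h,\qquad L\sim h^{-2/(p-3)}
\end{equation}
satisfies \eqref{par} and gives an error $O(h\log^2h)$. Let $M_\vartheta$ be the centred Maxwellian of mass $1$ and temperature $\vartheta$, and set $\mathcal G(f)=\iint f\log(f/M_\vartheta)+\frac1{2\vartheta}\int|\na\phi|^2$.

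\begin{cor}\label{C}
Let $F$ be a global solution of (L) or (P) with datum $f_0$ of mass $1$, satisfying \eqref{reg} on every bounded time interval with a fixed $p>7$. If $\mathcal G(F(t))\to0$ as $t\to\infty$ for some $\vartheta>0$, then under \eqref{choice} we have $\sup_{t\ge0}\|f_h(t)-F(t)\|_1\to0$.
\end{cor}

\begin{rmk}
Theorem \ref{T2} concerns subsequences because uniqueness of renormalized solutions is not known. We prove no rate for (M). The scheme is of first order, so for smooth homogeneous solutions it is less accurate than the method of \cite{FGH}. We do not study the cost of solving \eqref{sch}, and we report no simulations.
\end{rmk}

The proof of Theorem \ref{T2} follows the strategy of \cite{Li1,Vi,AV1,AV2}: concave renormalization, cancellation, regularity in $v$ and velocity averaging. See \cite{EH} for another recent use of it. The operator $Q_\delta$ is a grazing Boltzmann operator in Carleman form, chosen because its cancellation is explicit. Piecewise constant unknowns make $\beta'(f)$ an admissible test function.

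Cell averaging, however, destroys the conservation laws. The resulting error is quadratic in $\rho$, and the physical bounds do not control $\int\rho^2\dd x$. Condition \eqref{mult} resolves this: it makes every conservation defect cost $\Lambda$ times its size in entropy. Multipliers are a classical way to restore conservation \cite{GT}, but here they are bounded and act inside the collision operator. The weights in $\cT$ are in the spirit of the well-balanced fluxes of \cite{CC,PSi}. Theorem \ref{T3} uses a one-sided $L^1$ estimate, an idea that goes back to Lions' dissipative solutions \cite{Li2}.

Section \ref{S2} studies $Q_\delta$. Sections \ref{S3}, \ref{S4} and \ref{S5} prove the three theorems.

\section{Analytic results on the collision operator}\label{S2}

In this section all functions depend on $v$ only.

\subsection{Preliminary results}
For $|z|>s\ge0$, let $\langle\cdot\rangle_s$ be the mean over the circle $\{\om\in\mathbb S^2:\om\cdot z=-s\}$. Then
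\begin{equation}\label{circ}
\int\boldsymbol\delta(z\cdot\om+s)Y(\om)\dd\sigma=\frac{\mathbf 1_{|z|>s}}{2|z|}\langle Y\rangle_s,\qquad\langle\om\rangle_s=-\frac{sz}{|z|^2},\qquad\langle\om\otimes\om\rangle_0=\frac{|z|}2a(z).
\end{equation}
Recall that $\operatorname{div}a=-2z/|z|^3$. In terms of the Radon transform $\Ra g(\om,s)=\int_{y\cdot\om=s}g$, \eqref{circ} gives
\begin{equation}\label{radon}
\int\Ra g(\om,v\cdot\om)\dd\sigma=\frac12|\cdot|^{-1}*g,\qquad A[g]=4\int\Ra g(\om,v\cdot\om)\,\om\otimes\om\dd\sigma.
\end{equation}
It also gives the crude bound
\begin{equation}\label{crude}
\|Q_\delta(g,f)\|_1\le2\int|g_*f|\dd\mu\le\frac8{\delta^2}\iint_{\Omega_L^2}\frac{|g_*f|}{|v-v_*|}\mathbf 1_{|v-v_*|>\delta}.
\end{equation}

The measure $\mu$ is invariant under $(v,v_*,\om)\mapsto(v_*,v,-\om)$ and under the reversal $(v,v_*,\om)\mapsto(v',v_*',-\om)$. On its support, $\xi(v')+\xi(v_*')=\xi(v)+\xi(v_*)$. The usual symmetrization and the inequality $(s-s')\log(s/s')\ge4(\sqrt s-\sqrt{s'})^2$ yield
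\begin{equation}\label{sym}
\int Q_\delta(g,g)\,\xi=0,\qquad\int Q_\delta(g,g)\log g\le-\cD_\delta(g),
\end{equation}
whenever $g$ is bounded above and away from $0$ on $\Omega_L$.

To write $Q_\delta$ in strong form, set
\[
G_g(v,\om)=\chi\big(v+\tfrac\delta2\om\big)\int_{(y-v)\cdot\om=0}g(y)\chi\big(y+\tfrac\delta2\om\big)\dd y,\qquad G_g'(v,\om)=G_g(v',-\om).
\]
Then
\begin{equation}\label{strong}
Q_\delta(g,f)=\frac8{\delta^2}\int\big[G_gf(v')-G_g'f(v)\big]\dd\sigma=\cL_gf+c_gf,\qquad\int Q_\delta(g,f)\psi=\int f\,\cK_g\psi,
\end{equation}
where
\[
\cL_gf=\frac8{\delta^2}\int G_g\,\big(f(v')-f(v)\big)\dd\sigma,\qquad c_g=\frac8{\delta^2}\int(G_g-G_g')\dd\sigma,
\]
\[
\cK_g\psi=\frac8{\delta^2}\int G_g'\,\big(\psi(v')-\psi(v)\big)\dd\sigma.
\]
Let $\kappa(z)=|z|^{-1}+|z|^{-2}$ and $k_\delta(z)=4\delta^{-2}|z|^{-1}\mathbf 1_{|z|\le\delta}$. Note that $\int k_\delta=8\pi$.

\begin{lem}\label{L1}
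(i) For $g\in L^1$ and $\psi\in C^2$,
\[
|c_g|\le k_\delta*|g|+CL^{-1}\kappa*|g|,\qquad|\cL_g\psi(v)|+|\cK_g\psi(v)|\le C\,(\kappa*|g|)(v)\,\|\psi\|_{C^2(v+B_1)}.
\]
Moreover $|c_g-k_\delta*g|\le CL^{-1}\kappa*|g|$ on $B_{L/4}$.

(ii) If $\delta\to0$, $L\to\infty$ and $g_h\to g$ in $L^1$, then $c_{g_h}\to8\pi g$ in $L^1_{loc}$. For $\psi\in C_c^2$, also $\cK_{g_h}\psi\to A[g]:\na^2\psi+2b[g]\cdot\na\psi$ in $L^1$.

(iii) If $|\na^\alpha F|\le K\wei^{-p}$ for $|\alpha|\le4$, with $p>3$, then
\[
\|Q_\delta(g,F)\|_1\le C\|g\|_1,\qquad\|Q_\delta(F,F)-Q(F,F)\|_1\le C(\delta^2+\delta^{-2}L^{3-p}).
\]
\end{lem}

\begin{proof}
Let $z=v-y$ and $X^\pm=\chi(v+\frac\delta2\om)\chi(y\pm\frac\delta2\om)$. By \eqref{circ}, $\cL_g\psi$, $\cK_g\psi$ and $c_g$ are the integrals of $g(y)$ against $4\delta^{-2}|z|^{-1}$ times, respectively,
\[
\langle X^+(\psi(v')-\psi(v))\rangle_0,\qquad\mathbf 1_{|z|>\delta}\langle X^-(\psi(v')-\psi(v))\rangle_\delta,\qquad\langle X^+\rangle_0-\mathbf 1_{|z|>\delta}\langle X^-\rangle_\delta.
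\]
Expand to second order in $\delta\om$, and use $\langle\om\rangle_0=0$ and $|\langle\om\rangle_\delta|=\delta/|z|$. The first two means are $O(\delta^2(1+|z|^{-1})\|\psi\|_{C^2(v+B_1)})$. The third is $O(\delta^2L^{-1}(1+|z|^{-1}))$ when $|z|>\delta$. When $|z|\le\delta$ it lies in $[0,1]$, and it equals $1$ if also $|v|\le L/4$. This proves (i).

By (i), it suffices to prove (ii) for $g_h=g$. The claim on $c_g$ is then clear. For fixed $v\ne y$, the kernel of $\cK_g\psi$ tends to $-4|z|^{-3}z\cdot\na\psi+a(z):\na^2\psi$ by \eqref{circ}. We conclude by dominated convergence.

The first bound in (iii) follows from (i). For the second, the argument for \eqref{crude} shows that replacing $\chi$ by $1$ costs at most $C\delta^{-2}L^{3-p}$. With $\chi=1$ we have $c_F=k_\delta*F=8\pi F+O(\delta^2)$. Also $G_F=\Ra F(\om,v\cdot\om)$ is bounded and even in $\om$. Taylor's formula and \eqref{radon} then give $\cL_FF=A[F]:\na^2F+O(\delta^2\wei^{-p})$.
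\end{proof}

\subsection{Renormalization and coercivity}
Fix $\beta\in\mathcal C$ and let
\[
\Gamma(s,s')=\beta'(s)(s'-s)-\beta(s')+\beta(s)\ge0.
\]
For $g\ge0$ and $\psi\ge0$, define
\begin{gather*}
\cJ_g(v)=\frac8{\delta^2}\int G_g\,\Gamma(g(v),g(v'))\dd\sigma,\\
\cI_{g,\psi}(w)=\frac4{\delta^2}\iint\min\big\{\psi(v)G_g,\psi(v')G_g'\big\}\,|w(v')-w(v)|^2\dd\sigma\dd v.
\end{gather*}

\begin{lem}\label{L2}
Let $g\ge0$ be bounded with compact support, and let $\psi\in C_c^2$. Then
\begin{equation}\label{chain}
\int\psi\beta'(g)Q_\delta(g,g)=\int\big[\beta(g)\cK_g\psi+\psi c_g\tilde\beta(g)+\psi\cJ_g\big].
\end{equation}
If $\psi\ge0$, then $\int\psi\cJ_g\ge\cI_{g,\psi}(\gamma(g))$. If $w$ is bounded and vanishes outside $\{|v|\le R,\ g\le k\}$, then
\begin{equation}\label{small}
\Big|\int Q_\delta(g,g)w\Big|\le C_{R,k}\frac{\|w\|_\infty}\delta\big(\cD_\delta(g)+\|g\|_1\big).
\end{equation}
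\end{lem}

\begin{proof}
We have $\beta'(g)\cL_gg=\cL_g\beta(g)+\cJ_g$. Hence $\beta'(g)Q_\delta(g,g)=Q_\delta(g,\beta(g))+c_g\tilde\beta(g)+\cJ_g$, which gives \eqref{chain}. For the lower bound, symmetrize by $(v,\om)\mapsto(v',-\om)$ and use
\[
\Gamma(s,s')+\Gamma(s',s)=(\beta'(s)-\beta'(s'))(s'-s)\ge(\gamma(s')-\gamma(s))^2.
\]
Finally, let $Y=\sqrt{g(v')g(v_*')}-\sqrt{gg_*}$. By reversal,
\[
\int Q_\delta(g,g)w=\int\big(Y^2+2Y\sqrt{gg_*}\big)w(v)\dd\mu.
\]
By \eqref{crude}, $\int gg_*w^2\dd\mu\le C_{R,k}\delta^{-2}\|w\|_\infty^2\|g\|_1$. The Cauchy--Schwarz inequality gives \eqref{small}.
\end{proof}

Let $\psi_R\in C_c^\infty(B_{R+2};[0,1])$ be equal to $1$ on $B_{R+1}$. The next lemma plays the role of the coercivity estimate of \cite{ADVW}. Its proof uses the smoothing of the Radon transform.

\begin{lem}\label{L3}
Let $R\ge1$, $\epsilon>0$ and $\zeta\in C_c^\infty(B_R)$. There is a constant $C$ such that, for $\delta$ and $1/L$ small in terms of $R$ and $\epsilon$,
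\[
\int\min(|\nu|^2,\delta^{-2})\,|\widehat{\zeta w}(\nu)|^2\dd\nu\le C\big(\cI_{g,\psi_R}(w)+\|w\|_\infty^2\big)
\]
for all bounded $w$ and all $g\ge0$ with $\int_{B_R}\min(g,1)\ge\epsilon$.
\end{lem}

\begin{proof}
Let $g_1=\min(g,1)\mathbf 1_{B_R}$, so that $0\le\Ra g_1\le\pi R^2$. Put $N(\om)=\|\pa_s\Ra g_1(\om,\cdot)\|_2$. The Fourier transform of $\Ra g_1(\om,\cdot)$ is $\hat g_1$ restricted to $\R\om$. Plancherel's formula in polar coordinates therefore gives
\[
\int N^2\dd\sigma=2\pi\|g_1\|_2^2\le C_R.
\]
Moreover, $\Ra g_1(\om,\cdot)$ is $\frac12$-H\"older with constant $N(\om)$.

Let $U$ be a ball of radius $r\le1$ centred in $B_R$, and let $\mathsf m(\om)$ be the essential infimum of $\Ra g_1(\om,v\cdot\om)$ over $v\in U$. By \eqref{radon},
\[
\int\mathsf m\dd\sigma\ge\frac\epsilon{6R}-C_R\sqrt r\ge\frac\epsilon{12R},
\]
once $r=r(R,\epsilon)$ is fixed small. For $L$ large, $\min(G_g,G_g')\ge\mathsf m(\om)$ whenever $v,v'\in U$.

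By a partition of unity, we may assume that $\zeta$ is supported in the ball concentric with $U$ of radius $r/2$. For $\delta<r/2$ we then have
\[
\delta^{-2}\int\mathsf m(\om)\,\|(\zeta w)(\cdot+\delta\om)-\zeta w\|_2^2\dd\sigma\le C\big(\cI_{g,\psi_R}(w)+\|w\|_\infty^2\big).
\]
Under $\sigma$, the variable $\om\cdot\nu/|\nu|$ is uniform on $[-1,1]$. So the set where $|e^{i\delta\om\cdot\nu}-1|\le s\min(1,\delta|\nu|)$ has measure at most $Cs$. Since $\mathsf m\le\pi R^2$, a small choice of $s$ gives
\[
\int\mathsf m\,|e^{i\delta\om\cdot\nu}-1|^2\dd\sigma\ge c_{R,\epsilon}\min(1,\delta^2|\nu|^2).
\]
Plancherel's formula concludes the proof.
\end{proof}

\begin{lem}\label{L4}
Let $\delta\to0$, $L\to\infty$, and $0\le g_h\to g$ in $L^1$, with each $g_h$ as in Lemma \ref{L2}.

(i) We have $\liminf\cD_\delta(g_h)\ge\cD(g)$.

(ii) If $R\ge2$ and $\int\psi_R\cJ_{g_h}$ is bounded, then $\gamma(g)\in H^1(B_{R-1})$. For $0\le\psi\in C_c^2(B_{R-1})$,
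\[
\liminf\int\psi\cJ_{g_h}\ge\int\psi A[g]\na\gamma(g)\cdot\na\gamma(g).
\]
\end{lem}

\begin{proof}
(i) Take $\Psi$ as in \eqref{D} and set $X=\delta\,\om\cdot\Psi(v+\frac\delta2\om,v_*-\frac\delta2\om)$. This function changes sign under reversal. The inequality $Y^2\ge2XY-X^2$ thus gives
\[
\cD_\delta(g_h)\ge-4\int\sqrt{g_hg_{h*}}\,X\dd\mu-\int X^2\dd\mu.
\]
By \eqref{circ}, the integrals in $\om$ of $X$ and $X^2$ converge to $(\na_v-\na_{v_*})\cdot(a\Psi)$ and $2a\Psi\cdot\Psi$. The convergence is uniform, with supports in a fixed compact set. Since $\sqrt{g_h}\to\sqrt g$ in $L^2$, the claim follows.

(ii) If $g=0$ on $B_R$, there is nothing to prove. Otherwise Lemma \ref{L3} applies to $g_h$ and $w_h=\gamma(g_h)$ along the tail of the sequence, with $\zeta=1$ on $B_{R-1/2}$. Since $w_h\to w=\gamma(g)$ in $L^2$, it shows that $w\in H^1(B_{R-1})$. It also shows that $(w_h(v')-w_h(v))/\delta$ is bounded in $L^2(B_{R-1}\times\mathbb S^2)$. This quotient therefore converges weakly to $\om\cdot\na w$.

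Both $G_{g_h}$ and $G'_{g_h}$ tend to $\Ra g(\om,v\cdot\om)$ in $L^1(B_R\times\mathbb S^2)$. Truncate the weight in $\cI_{g_h,\psi}$ at a level $k$, so that it converges boundedly in measure. Weak lower semicontinuity gives
\[
\liminf\cI_{g_h,\psi}(w_h)\ge4\iint\min\big(\psi\,\Ra g(\om,v\cdot\om),k\big)\,|\om\cdot\na w|^2\dd\sigma\dd v.
\]
Let $k\to\infty$ and use \eqref{radon} and Lemma \ref{L2}.
\end{proof}

\section{Proof of Theorem \ref{T1}: Stability of the scheme}\label{S3}

\subsection{Existence and positivity}
Let $\hat f\in V$ be nonnegative with the same mass as $f^{n-1}$. Let $\lambda,\lambda_0$ lie in the ranges of \eqref{mult}. Compute the fields with $\hat f$ in place of $f^n$. The linear system \eqref{max} is uniquely solvable, because the Maxwell operator is skew-symmetric. The matrix of
\begin{equation}\label{gen}
\mathcal Af=\cT f+PQ_\delta(\hat f^\lambda,f^\lambda)
\end{equation}
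has nonnegative off-diagonal entries and zero column sums. Hence $(I-\tau\mathcal A)^{-1}$ exists, preserves positivity and mass, and is a contraction in $L^1$.

Compute $e,e_0$ from $\hat f$. Map $(\hat f,\lambda,\lambda_0)$ to the triple formed by $(I-\tau\mathcal A)^{-1}f^{n-1}$ and the projections of $\lambda+e$ and $\lambda_0+e_0$ on their ranges. This is a continuous map of a compact convex set into itself. By Brouwer's theorem it has a fixed point, which solves \eqref{sch}--\eqref{mult}. Any solution equals $(I-\tau\mathcal A)^{-1}f^{n-1}$ with $\hat f=f^n$. Since $f^0>0$, every solution is positive and conserves mass.

\subsection{Entropy and energy}
Let $\varpi=\exp(-\lambda_0(|\bar v|^2/2+P\phi))$. Direct computation gives
\[
(\theta_l^\pm\varpi)(x\mp\dx\,\ee_l)=\theta_l^\mp\varpi,\qquad(\alpha_l^\pm\varpi)(v\mp h\ee_l)=\alpha_l^\mp\varpi.
\]
The second identity also holds across $\pa\Omega_L$. As $Z_l$ does not depend on $v_l$, we obtain
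\[
\cT\varpi=\lambda_0\varpi\,(Z-\tilde E)\cdot\tilde v=\lambda_0\varpi\,PE^\perp\cdot\tilde v.
\]
Put $q=f^n/\varpi$. By $\log s\le s-1$,
\[
\iint\cT f^n\log q=\sum_m\iint r_m\varpi q\log\frac{q(\cdot+m)}q\le\iint q\,\cT\varpi=\lambda_0\int E^\perp\cdot\tilde\jmath.
\]
This means that $\iint\cT f^n\log f^n\le-\lambda_0e_0=-\Lambda(e_0)_+$.

For the collisions, $\log f^n=\log g^n+\lambda\cdot\xi(v)-\lambda\cdot\xi(\bar v)$ is cellwise constant. By \eqref{sym} and \eqref{mult},
\[
\int PQ_\delta(g^n,g^n)\log f^n\dd v\le-\cD_\delta(g^n)-\Lambda|e|.
\]
Multiplying \eqref{sch} by $\log f^n$ and using the convexity of $s\log s$ gives \eqref{H}.

Since we use the midpoint fields, the field energy changes by $\tau\iint P\phi\,\cT f^n-\tau\int E^\perp\cdot\tilde\jmath$. On each cell, the mean of $|v|^2$ is $|\bar v|^2+h^2/4$. Together with conservation of mass, this gives \eqref{E}. In (L), $\cT$ does not change velocities, so $e_0=0$ and the statement on momentum follows.

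\subsection{Uniform bounds}
Let $\Phi$ be the Green function of $\T^3$. It satisfies $|\na^\alpha\Phi(x)|\le C|x|^{-1-|\alpha|}$ for $|\alpha|\le2$, and $\Phi-1/(4\pi|x|)$ is bounded. In (P) and (M), Assumption \ref{A} therefore implies $\iint\rho_0(x)\rho_0(y)|x-y|^{-1}<\infty$.

The cell averages of $\Phi(x-y)$ in both variables are bounded by $C/|x-y|$, and they converge to $\Phi(x-y)$ as $\dx\to0$. By this and Jensen's inequality, $\cE^0$ and $\cH(f^0)$ are bounded above uniformly. Under \eqref{par}, dominated convergence gives
\begin{equation}\label{init}
f^0\to f_0\text{ in }L^1,\qquad\cE^0\to\cE(0),\qquad\limsup\cH(f^0)\le\cH(f_0).
\end{equation}

By \eqref{H} and \eqref{E},
\[
\cH(f^n)+2\cE^n+\sum_{1\le n'\le n}\tau\Big(\int\cD_\delta(g^{n'})\dd x+(\Lambda-2)d^{n'}\Big)\le\cH(f^0)+2\cE^0.
\]
We have $\iint f(\log f)_-\le\cE+C$ and $\Lambda-2\ge\Lambda/2$. This proves \eqref{bd} and completes the proof of Theorem \ref{T1}. \qed

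We record the consistency of the transport coefficients.

\begin{lem}\label{L5}
We have $|\tilde v|\le C\wei$, $|\tilde v-v|\le C\Lambda h\wei^2$ and $|\alpha_l^\pm-1|\le C\Lambda h\wei$. Between adjacent cells, $\alpha_l^\pm$ varies by at most $C\Lambda h^2$, except across $\pa\Omega_L$. At each step, $\|\tilde E\|_2\le C$ and
\[
\|1-\theta_l^\pm\|_2+\frac1\dx\|\theta_l^\pm(\cdot\mp\dx\,\ee_l)-\theta_l^\pm\|_1+\|\tilde E+\na\phi\|_1\le C\eta.
\]
\end{lem}

\begin{proof}
The bounds on $\tilde v$ and $\alpha_l^\pm$ follow from $\Lambda hL\le1$. The mass is at most $1$, so the bounds on $\Phi$ give
\[
\|\na\phi(\cdot+y)-\na\phi\|_1\le C\dx|\log\dx|\qquad\text{for }|y|\le4\dx.
\]
The quotient $\pm(P\phi(x\pm\dx\,\ee_l)-P\phi(x))/\dx$ is an average of $\pa_l\phi$ over such translations, with density $O(\dx^{-3})$. Hence $\theta_l^\pm=e^{-\lambda_0\dx\,q^\pm}$, where $q^\pm\ge0$ satisfies
\[
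\|q^\pm\|_2\le C\|\na\phi\|_2\le C,\qquad\|q^\pm-(\pa_l\phi)_\pm\|_1\le C\dx|\log\dx|.
\]
We conclude by using, for $s,s'\ge0$, the inequalities $|e^{-s}-e^{-s'}|\le|s-s'|$ and $|e^{-s}-1+s|\le s^2$.
\end{proof}

\section{Proof of Theorem \ref{T2}: Convergence for large data}\label{S4}

Fix $T$, $R$ and $\beta\in\mathcal C$. Constants may depend on them. We consider the tail of the sequence, so that $R+4\le L/2$ and $\Lambda h$ is small. By \eqref{tilt} and \eqref{bd}, $g_h\le Cf_h$ and $g_h-f_h\to0$ in $L^\infty_tL^1_{x,v}$.

\subsection{The discrete renormalized equation}
Let $u=\beta(f_h)$. Multiplying \eqref{sch} by $\beta'(f_h)$ gives
\begin{equation}\label{dren}
\frac{u-u(\cdot-\tau)}\tau=\cT u+\tilde\beta(f_h)\,\cT1+\cN+\beta'(f_h)PQ_\delta(g_h,g_h),
\end{equation}
where
\[
\cN=\frac1\tau\Gamma\big(f_h,f_h(\cdot-\tau)\big)+\sum_mr_m(\cdot-m)\,\Gamma\big(f_h,f_h(\cdot-m)\big)\ge0.
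\]
By \eqref{bd} and Lemma \ref{L5}, $Z$ is bounded in $L^\infty_tL^2_xL^\infty_v(B_{R+3})$. Also $\cT1=O(\eta+\Lambda h)$ in $L^\infty_tL^1(\T^3\times B_{R+2})$.

Let $\psi\in C_c^2(B_{R+2})$. The function $w=\beta'(f_h)P\psi-\beta'(g_h)\psi$ is bounded by $C\Lambda h\|\psi\|_{C^1}$. It vanishes where $g_h$ exceeds a constant depending on $\beta$, and where $|v|>R+3$. Lemma \ref{L2} therefore gives, at a.e.\ $(t,x)$,
\begin{multline}\label{dcol}
\int\psi\beta'(f_h)PQ_\delta(g_h,g_h)\dd v=\int\big[\beta(g_h)\cK_{g_h}\psi+\psi c_{g_h}\tilde\beta(g_h)+\psi\cJ_{g_h}\big]\dd v\\
+O\Big(\frac{\Lambda h}\delta\|\psi\|_{C^1}\big(\cD_\delta(g_h)+\rho_h\big)\Big).
\end{multline}
By Lemma \ref{L1}(i), the first two terms on the right are $O(\rho_h\|\psi\|_{C^2})$.

Write $\cT=\cT_x+\cT_v$ according to the type of move. Summation by parts gives $|\int\psi\cT_vu\dd v|\le C\|\psi\|_{C^1}\sup_{B_{R+3}}|Z|$, and $\cT_xu$ has zero mean in $x$. Integrating \eqref{dren} against $\psi_R$ and using \eqref{bd}, we obtain
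\begin{equation}\label{diss}
\int_0^T\!\!\iint\psi_R\,(\cN+\cJ_{g_h})\le C.
\end{equation}

\subsection{Strong compactness}
For an integer $k\ge1$, take $\beta=\beta_k$ with $\beta_k'(s)=(1-s/k)_+$. Then $\gamma(s)=\min(s,k)/\sqrt k$, and
\begin{equation}\label{bk}
|\beta_k(s)-\beta_k(s')|^2\le k|\gamma(s)-\gamma(s')|^2\le2k\,\Gamma(s,s').
\end{equation}

\emph{Regularity in $v$.} Let $\zeta\in C_c^\infty(B_R)$, let $\varrho_r$ be a mollifier in $v$ at scale $r$, and let $\epsilon>0$. At points $(t,x)$ where $\int_{B_R}\min(g_h,1)<\epsilon$, we have $\|\zeta\beta_k(g_h)\|_2^2\le C\epsilon$. At the other points we apply Lemma \ref{L3} to $w=\beta_k(g_h)$, together with
\[
|1-\hat\varrho_r(\nu)|^2\le C(r^2+\delta^2)\min(|\nu|^2,\delta^{-2}).
\]
We have $|u-\beta_k(g_h)|\le C\Lambda h$ on $B_R$. So Lemma \ref{L2}, \eqref{diss} and \eqref{bk} give
\begin{equation}\label{vreg}
\limsup\int_0^T\!\!\iint|\zeta u-\varrho_r*(\zeta u)|^2\le C\epsilon+C_\epsilon r^2.
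\end{equation}

\emph{Velocity averages.} The bound on $\cN$ in \eqref{diss} is a weak $BV$ estimate in the sense of \cite{EGH}. With \eqref{bk} and Lemma \ref{L5}, it shows that
\begin{equation}\label{wbv}
u-u(\cdot-\tau)\to0,\qquad(\tilde v_l)_\pm\big(u-u(\cdot\mp\dx\,\ee_l)\big)\to0\qquad\text{in }L^2((0,T)\times\T^3\times B_R).
\end{equation}
Now
\[
\frac{u-u(\cdot-\tau)}\tau-\cT_xu=\pa_t\int_0^1u(t-s\tau)\dd s+\sum_{l,\pm}\pm\,\pa_{x_l}\int_0^1(\tilde v_l)_\pm(\theta_l^\pm u)(x\mp s\dx\,\ee_l)\dd s.
\]
Since $u$ is piecewise constant, \eqref{wbv} and Lemma \ref{L5} turn \eqref{dren} into
\[
(\pa_t+v\cdot\na_x)u=S_h+\operatorname{div}_{t,x}\mathbf r_h\qquad\text{on }(0,T)\times\T^3\times B_R.
\]
Here $\mathbf r_h$ is bounded and tends to $0$ in $L^2$, and $S_h$ is the right side of \eqref{dren} without $\cT_xu$. By \eqref{dcol} and \eqref{diss},
\[
\Big|\int S_h\psi\dd v\Big|\le\Xi_h(t,x)\|\psi\|_{C^2}\qquad\text{for }\psi\in C_c^2(B_R),
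\]
with $\Xi_h$ bounded in $L^1$. We multiply by $\zeta$ and by a cutoff in $(t,x)$. Since $H^4(\R^3)\subset C^2$, Lemma \ref{LA} applies. Hence, for each $v$, the sequence $\varrho_r*(\zeta u)(\cdot,\cdot,v)$ is relatively compact in $L^2_{loc}((0,T)\times\T^3)$. It is also uniformly Lipschitz in $v$. With \eqref{vreg}, this shows that $\beta_k(f_h)$ is relatively compact in $L^2_{loc}$.

Finally, $0\le s-\beta_k(s)\le s\min(1,s/k)$. So \eqref{bd} gives
\begin{equation}\label{ui}
\sup_h\sup_t\|f_h-\beta_k(f_h)\|_1\to0\qquad\text{as }k\to\infty.
\end{equation}
The energy bound gives tightness in $v$. A diagonal extraction yields $f$ such that $f_h\to f$ and $g_h\to f$ in $L^1((0,T)\times\T^3\times\R^3)$ for all $T$. We may also assume that $g_h(t,x,\cdot)\to f(t,x,\cdot)$ in $L^1(\R^3)$ for a.e.\ $(t,x)$, and that $f_h(t)\to f(t)$ in $L^1$ for a.e.\ $t$.

\subsection{Passage to the limit}
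\emph{The fields.} By the energy bound and Lemma \ref{L5}, $(\tilde v_l)_\pm f_h\to(v_l)_\pm f$ in $L^1$ on bounded time intervals. Also $\theta_l^\pm\to1$ boundedly in measure. Integrating \eqref{sch} in $v$ and passing to the limit gives $\pa_t\rho+\operatorname{div}j=0$.

Since $\na\Phi\in L^1$, the potentials converge in $L^1_{loc}([0,\infty);W^{1,1})$ to the potential $\phi$ of $f$. Lemma \ref{L5} then gives $\tilde E\to-\na\phi$ in $L^1_{loc}$. After extraction, $E^\perp_h$ and $B_h$ converge weakly-$*$ in $L^\infty_tL^2_x$. Their midpoint values and cell averages have the same limits. Testing \eqref{max} with trigonometric polynomials gives Maxwell's equations with their initial data. Moreover, $Z\rightharpoonup E+v\times B$ in $L^2_{loc}$.

\emph{The inequality \eqref{ren}.} Let $\beta\in\mathcal C$, and let $\varphi\ge0$ be a test function supported in $\{t<T,\ |v|<R-1\}$. Multiply \eqref{dren} by $\varphi$, integrate, drop $\cN$, and move the differences onto $\varphi$. We have $u\to\beta(f)$ boundedly in measure. Hence the terms $(u-u(\cdot-\tau))/\tau-\cT u$ give the left side of \eqref{ren} in the limit. The term with $\cT1$ tends to $0$, and so does the remainder in \eqref{dcol}. By Lemma \ref{L1} and dominated convergence in $(t,x)$, the first two terms in \eqref{dcol} tend to
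\[
\iiint\beta(f)\big(A[f]:\na_v^2\varphi+2b[f]\cdot\na_v\varphi\big)+8\pi\iiint\varphi f\tilde\beta(f).
\]

It remains to treat $\cJ_{g_h}$. Let $\epsilon>0$. By \eqref{diss} and Fatou's lemma, $\liminf\int(\varphi+\epsilon\psi_R)\cJ_{g_h}\dd v$ is finite at a.e.\ $(t,x)$ with $t<T$. At such a point, apply Lemma \ref{L4}(ii) along a subsequence that attains this lower limit. We find $\gamma(f)(t,x,\cdot)\in H^1(B_{R-1})$. A second use of Fatou's lemma gives
\[
\iiint\varphi A[f]\na_v\gamma(f)\cdot\na_v\gamma(f)\le\liminf\iiint\varphi\cJ_{g_h}+C\epsilon.
\]
Letting $\epsilon\to0$ proves \eqref{ren}.

\emph{Continuity in time.} Let $0\le\varphi\in C_c^\infty(\T^3\times\R^3)$. By \eqref{ren}, $t\mapsto\iint\beta_k(f)\varphi$ agrees a.e.\ with the sum of a continuous function and a nondecreasing function. Its right limit at $0$ is at least $\iint\beta_k(f_0)\varphi$.

By \eqref{ui} and the Dunford--Pettis theorem, $f$ therefore has essential one-sided weak $L^1$ limits at every time. They satisfy $f(t+)\ge f(t-)$ and $f(0+)\ge f_0$. All these functions have mass $1$, so the inequalities are equalities. Thus $f$ has a weakly continuous representative with $f(0)=f_0$. By their equations, the fields are weakly continuous in $L^2$.

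\emph{Energy, entropy and momentum.} Theorem \ref{T1} gives $\cE^n\le\cE^0+C/\Lambda$. We pass to the limit in this bound and in \eqref{H}, using \eqref{init}, Lemma \ref{L4}(i), Fatou's lemma and lower semicontinuity. This gives the two inequalities of Theorem \ref{T2} for a.e.\ $t$, and weak continuity extends them to all $t$. In (L), the discrete momentum varies by at most $C/\Lambda$, so the limit conserves momentum. \qed

\section{Proof of Theorem \ref{T3}: Error estimate}\label{S5}

Let $F^n=PF(n\tau)$, $y^n=f^n-F^n$ and $\varepsilon=\tau+\eta+\delta^2+\delta^{-2}L^{3-p}$. Let $\cT$ and $\lambda$ be those of the numerical solution at step $n$. Let $\mathcal A$ be the operator \eqref{gen} with $\hat f=f^n$. By bilinearity,
\[
y^n-\tau\mathcal Ay^n=y^{n-1}+\tau PQ_\delta\big((y^n)^\lambda,(F^n)^\lambda\big)+\tau\mathcal R^n,
\]
where
\[
\mathcal R^n=\cT F^n+PQ_\delta\big((F^n)^\lambda,(F^n)^\lambda\big)-\frac{F^n-F^{n-1}}\tau.
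\]
Since $(I-\tau\mathcal A)^{-1}$ is an $L^1$ contraction,
\begin{equation}\label{kato}
\|y^n\|_1\le\|y^{n-1}\|_1+\tau\big\|Q_\delta\big((y^n)^\lambda,(F^n)^\lambda\big)\big\|_1+\tau\|\mathcal R^n\|_1.
\end{equation}
This step uses no regularity of the numerical solution.

\subsection{Estimates for the collision terms}
Fix a space cell, and let $\bar F(v)$ be the average of $F(n\tau,\cdot,v)$ over it. In this subsection, norms are taken in $v$. On $\Omega_L$ write $(F^n)^\lambda=\bar F+W$. Put
\[
\mathsf s(v)=v-\bar v,\qquad\mathbf p=-\na\bar F-\big((\lambda_1,\lambda_2,\lambda_3)+\lambda_4v\big)\bar F.
\]
Taylor's formula and \eqref{tilt} give
\[
|W|\le C\Lambda h\wei^{1-p},\qquad W=\mathsf s\cdot\mathbf p+W_2,\qquad|W_2|\le C\Lambda^2h^2\wei^{2-p}.
\]
By Lemma \ref{L1}(iii), \eqref{crude} and $\Lambda h\le\delta^2$, we have for every $g\in L^1$
\begin{equation}\label{stab}
\|Q_\delta(g,(F^n)^\lambda)\|_1\le C(1+\Lambda h\delta^{-2})\|g\|_1\le C\|g\|_1.
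\end{equation}

For the consistency error, write
\[
Q_\delta\big((F^n)^\lambda,(F^n)^\lambda\big)-Q_\delta(\bar F,\bar F)=Q_\delta(W,(F^n)^\lambda)+Q_\delta(\bar F,W_2)+Q_\delta(\bar F,\mathsf s\cdot\mathbf p).
\]
In $L^1$, the first term is $O(\Lambda h)$ by \eqref{stab}. The second is $O(\Lambda^2h^2\delta^{-2})$ by \eqref{crude}.

For the third term we use \eqref{strong}. The coefficients $G_{\bar F}$ and $G'_{\bar F}$ are bounded and Lipschitz in $v$, and $|\mathbf p|+|\na\mathbf p|\le C\Lambda\wei^{1-p}$. The function $\mathsf s$, extended periodically, is $O(h)$ and has zero mean on every translate of a cell. Freezing the Lipschitz factors on each cell, we get
\[
|PQ_\delta(\bar F,\mathsf s\cdot\mathbf p)|\le C\Lambda h^2\delta^{-2}\wei^{1-p}.
\]
After projection, all three terms are therefore $O(\delta^2)$ in $L^1$.

By \eqref{reg}, $Q(\bar F,\bar F)$ differs from $Q(F,F)(n\tau,x,\cdot)$ by $O(\dx\,\wei^{-p})$ for $x$ in the cell. We apply Lemma \ref{L1}(iii) to $\bar F$ and sum over the space cells. This gives, now in $L^1_{x,v}$,
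\begin{equation}\label{ccol}
\big\|PQ_\delta\big((F^n)^\lambda,(F^n)^\lambda\big)-PQ(F,F)(n\tau)\big\|_1\le C\varepsilon.
\end{equation}

\subsection{Estimates for the transport terms}
We use Lemma \ref{L5} throughout. Replacing $\theta_l^\pm$ by $1$ in $\cT_xF^n$ costs at most $C\eta$ in $L^1$. The remaining upwind difference equals
\[
-P(v\cdot\na_xF)+O\big((\dx+\Lambda h)\wei^{2-p}\big).
\]
The force $Z=\tilde E$ does not depend on $v$. In the cells that do not touch $\pa\Omega_L$, we thus have
\[
\cT_vF^n=-P(\tilde E\cdot\na_vF)+O\big(\Lambda h|\tilde E|\wei^{1-p}\big).
\]
The other cells have total volume $O(L^2h)$ and contribute $O(L^{2-p})$ in $L^1$.

Let $\phi_F$ be the potential of $F(n\tau)$. Since $\na\Phi\in L^1$,
\[
\|\tilde E+\na\phi_F\|_1\le C\eta+\|\na\phi-\na\phi_F\|_1\le C\big(\|y^n\|_1+\|y^{n-1}\|_1+\varepsilon\big).
\]
Finally, $(F^n-F^{n-1})/\tau=P\pa_tF(n\tau)+O(\tau)$ in $L^1$. With \eqref{eq} and \eqref{ccol}, we obtain
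\[
\|\mathcal R^n\|_1\le C\big(\|y^n\|_1+\|y^{n-1}\|_1+\varepsilon\big).
\]

\subsection{Conclusion}
By \eqref{kato} and \eqref{stab},
\[
(1-C\tau)\|y^n\|_1\le(1+C\tau)\|y^{n-1}\|_1+C\tau\varepsilon,\qquad\|y^0\|_1\le2h.
\]
If $C\tau\le1/2$, Gronwall's lemma gives $\|y^n\|_1\le C_T\varepsilon$ for $n\tau\le T$. Since $\|F^n-F(n\tau)\|_1\le C\varepsilon$, the theorem follows. If $C\tau>1/2$, the estimate is trivial, because the error is at most $2$. \qed

\begin{proof}[Proof of Corollary \ref{C}]
Up to a multiple of the mass, $\mathcal G=\cH+\cE/\vartheta$. By \eqref{H} and \eqref{E}, $\mathcal G(f^n)$ is nonincreasing in $n$ as soon as $\Lambda\ge1/\vartheta$.

Fix $T$ and let $n=\lfloor T/\tau\rfloor$. Then $\|y^n\|_1\le\varepsilon_h:=C_Th\log^2h$. We compare the three parts of $\mathcal G$ for $f^n$ and $F^n$.
\begin{itemize}
\item The kinetic energies differ by at most $CL^2\varepsilon_h$.
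\item By the Sobolev and inverse inequalities, the electric fields differ in $L^2$ by at most $C\dx^{-1/2}\varepsilon_h$.
\item The entropies differ by at most $C\varepsilon_h|\log h|$. To see this, apply to the cell masses the inequality $|s\log s-s'\log s'|\le-|s-s'|\log|s-s'|$, valid for $s,s'\in[0,1]$ with $|s-s'|\le1/2$. Then use concavity and the fact that there are $O(h^{-9})$ cells.
\end{itemize}
These bounds tend to $0$ because $p>7$. As in \eqref{init}, $\limsup\mathcal G(F^n)\le\mathcal G(F(T))$. The discrete mass tends to $1$, so the Csisz\'ar--Kullback--Pinsker inequality yields
\[
\limsup_{h\to0}\sup_{t\ge T}\|f_h(t)-F(t)\|_1\le2\sup_{t\ge T}\sqrt{2\mathcal G(F(t))}.
\]
Theorem \ref{T3} gives uniform convergence on $[0,T]$. We conclude by letting $T\to\infty$.
\end{proof}

\appendix
\section{A technical lemma}
The following averaging lemma is a variant of the limiting case of Perthame and Souganidis \cite{PSo}. We prove the form used in Section \ref{S4}.

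\begin{lem}\label{LA}
Let $u_h,S_h,\mathbf r_h$ be sequences supported in a fixed compact subset of $\R^4_{t,x}\times\R^3_v$, with
\[
(\pa_t+v\cdot\na_x)u_h=S_h+\operatorname{div}_{t,x}\mathbf r_h.
\]
Assume that $u_h$ and $\mathbf r_h$ are bounded in $L^\infty$, that $\mathbf r_h\to0$ in $L^2$, and that $S_h$ is bounded in $L^1_{t,x}H^{-4}_v$. Then for $\psi\in C_c^\infty(\R^3)$, the sequence $U_h=\int u_h\psi\dd v$ is relatively compact in $L^2(\R^4)$.
\end{lem}

\begin{proof}
Let $\nu=(\nu_0,\nu')$ be the Fourier variable of $(t,x)$. Let $\zeta\in C_c^\infty(-2,2)$ be equal to $1$ on $[-1,1]$. For $N\ge1$, let $\Theta_N$ be the multiplier $(1-\zeta(|\nu|/N))/|\nu|$.

Its kernel has $L^1$ norm $C/N$, so $\Theta_NS_h=O(1/N)$ in $L^1_{t,x}H^{-4}_v$. By the equation and Mikhlin's theorem, $\Theta_NS_h=O(1)$ in $L^4_{t,x}H_v^{-4}$. H\"older's inequality and $\mathbf r_h\to0$ then give
\[
\limsup\big\|\Theta_N(\pa_t+v\cdot\na_x)u_h\big\|_{L^2_{t,x}H^{-4}_v}\le CN^{-1/3}.
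\]

Put $q=(\nu_0+v\cdot\nu')/|\nu|$ and split
\[
\psi=\psi\,\zeta(q/\epsilon)+q\cdot\psi\,\frac{1-\zeta(q/\epsilon)}q.
\]
Uniformly in $\nu$, the first term has $L^2_v$ norm at most $C\sqrt\epsilon$. The factor multiplying $q$ in the second term has $H^4_v$ norm at most $C_\epsilon$. Hence
\[
\limsup\big\|\mathbf 1_{|\nu|\ge2N}\hat U_h\big\|_2\le C\sqrt\epsilon+C_\epsilon N^{-1/3}.
\]
Let $N\to\infty$ and then $\epsilon\to0$, and apply the Riesz--Kolmogorov criterion.
\end{proof}

\end{document}
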